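# Universal synchronisation of pulse-coupled oscillators: the Mirollo–Strogatz conjecture on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirollo and Strogatz proved in 1990 that identical concave integrate-and-fire oscillators, coupled all-to-all, synchronise from almost every initial state. They conjectured the same for every connected graph. We show that the conjecture is false. For Peskin's oscillators on a star, the probability of synchronisation can even tend to zero with the coupling strength, and four oscillators suffice. Every concave oscillator has a counterexample on some regular graph. In the other direction, we prove the conjecture for all chains and rings, at every coupling strength. Finally, we show that if successive pulses saturate instead of adding, almost every initial state synchronises on every connected graph, even when the oscillators are all different and the pulses are arbitrarily weak.

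## 1. Introduction

Buescu and Oliveira [2] recently showed that any two planar oscillators with hyperbolic attracting cycles of equal period can be locked by arbitrarily weak impulses. They offer this as an explanation of why synchrony is so common. The corresponding question for populations is older: do weak pulses synchronise any connected network, from almost any initial state? We answer it for the standard model of pulse coupling.

### The model

A *concave oscillator* is an equation $\dot x=F(x)$ with $F\in C^1[0,1]$, $F>0$ and $F'<0$. We extend $F$ to a $C^1$ function on $\mathbb R$, bounded between positive constants, with $F'<0$. Let $f$ be the solution with $f(0)=0$, let $g=f^{-1}$ be the *phase*, and let $T=g(1)$ be the period. The basic example is Peskin's oscillator [10],
$$F(x)=\mu-\gamma x,\qquad \mu>\gamma>0,\qquad R:=\frac{\mu}{\mu-\gamma}>1 .$$

Place an oscillator at each of the $N$ vertices of a connected undirected graph. When $x_j$ reaches $1$, oscillator $j$ *fires*, and each neighbour $i$ receives a pulse $x_i\mapsto x_i+w_{ij}$, with $w_{ij}>0$. Oscillators brought to $1$ or above fire at the same instant, in a second round, and so on. Each oscillator fires at most once at a given instant, and all that fired are then reset to $0$. Firings in the first round are called *spontaneous*.

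An initial state $x\in[0,1)^N$ *synchronises* if, from some time on, all oscillators fire together. The *Mirollo–Strogatz model* is the case of identical oscillators with all $w_{ij}=\varepsilon$.

### Previous results

Mirollo and Strogatz [8] proved that almost every initial state synchronises on the complete graph. They went on to ask about chains, rings, lattices and general graphs.

**Conjecture (Mirollo–Strogatz).** *In the Mirollo–Strogatz model on any connected graph, almost every initial state synchronises.*

Vilar and Corral [12] proved a version for rings with one-way coupling. Senn and Urbanczik [11] and Chang and Juang [3] treated nearly identical oscillators with all-to-all coupling. For weak coupling, Aeyels and Wylleman [1] obtained absorption on general networks and synchronisation on complete ones. To my knowledge the conjecture has remained open, even for undirected rings.

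Global results are known for other coupling laws. They cover rings with strong coupling [9], chains with delay–advance responses [4], trees with an inhibitory rule that throttles its input [7], and arbitrary graphs with randomly emitted pulses [6].

### New results

**Theorem 1 (the conjecture is false).** *Place identical Peskin oscillators on a star with $n$ leaves. Let each leaf send pulses of size $\varepsilon$, and the hub pulses of size $\beta\varepsilon$; the Mirollo–Strogatz model is $\beta=1$. There is $n_0(R,\beta)$ such that the following holds if either*

*(a) $n=3$ and $\beta R\le2$, or*

*(b) $n\ge n_0(R,\beta)$.*

*For every compact set of initial states with pairwise distinct coordinates, and all sufficiently small $\varepsilon>0$, no state in the set synchronises. In particular, the measure of the set of synchronising states tends to $0$ as $\varepsilon\to0$.*

For example, four copies of $\dot x=2-x$ on the star $K_{1,3}$ violate the conjecture. Synchrony is not approached asymptotically either: the proof shows that the phases of the leaves stay uniformly separated.

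**Theorem 2 (it fails for every oscillator).** *For every concave oscillator there is a connected regular graph on which, for all sufficiently small $\varepsilon>0$, the Mirollo–Strogatz model has a nonempty open set of initial states that do not synchronise.*

**Theorem 3 (chains, rings and weighted trees).** *Consider identical concave oscillators on a connected graph. Suppose that, for each ordered pair $(i,j)$ of neighbours,*
$$w_{ji}\ \ge\sum_{k\sim i,\ k\ne j}w_{ik}. \tag{1}$$
*Then almost every initial state synchronises. In particular, the conjecture holds on all chains and rings, for every $\varepsilon>0$.*

Thus $K_{1,3}$ is a counterexample with the fewest possible vertices and the least possible maximum degree. On $K_{1,3}$, condition (1) reads $\beta\ge2$, so it is sharp by Theorem 1(a). On any tree, (1) holds if $w_{ji}$ is $\varepsilon$ times the number of vertices on $i$'s side of the edge $ij$.

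The last theorem shows that the failure is caused by the summation of pulses. Let $\tau_i$ be the time since oscillator $i$ last fired, with initial value $g_i(x_i(0))$. Call the pulses *saturating* if the arrival of one or more pulses at $i$ sets
$$x_i=f_i(\tau_i)+\varepsilon_i .$$
A single first pulse in a cycle then acts exactly as before. Later pulses only restore the part of it that has leaked away.

**Theorem 4 (universal synchronisation).** *Place arbitrary concave oscillators $F_1,\dots,F_N$ of equal period on any connected graph. Choose $0<\tau<\min_i T_i$ and use saturating pulses with $\varepsilon_i=1-f_i(\tau)$. Then almost every initial state synchronises. The same holds for unequal periods, provided $T_i-T_j\le\varepsilon_i/F_i(0)$ for all $i,j$.*

For identical oscillators this covers every pulse size $\varepsilon\in(0,1)$. For different oscillators of equal period $T$, the pulses become arbitrarily weak as $\tau\to T$. The rule is deterministic and uses no information about the graph.

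The volume argument in Section 2 adapts that of [8]. Section 4 uses the method of average Lyapunov functions from population dynamics [5]. The proofs are self-contained.

## 2. Synchronisation: proofs of Theorems 3 and 4

Firing times cannot accumulate. For additive pulses, choose $\eta>0$ such that every sum of weights (repetitions allowed) that is less than $1$ is at most $1-\eta$. A spontaneous firing then occurs at least $\eta/F(0)$ after the previous firing of the same oscillator, and every firing instant contains a spontaneous firing. For saturating pulses, we show below that successive firings of one oscillator are at least $\tau$ apart.

We use one elementary fact repeatedly. Since $F$ is decreasing, the distance between two solutions of $\dot x=F(x)$ is nonincreasing.

Say that the network has *no lapping* if every trajectory has the following property:

> If $i$ fires at times $s<t$, then each neighbour of $i$ fires at some time in $(s,t]$.

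**Proposition 5.** *Consider a connected network of concave oscillators, with additive or saturating pulses, that has no lapping. Suppose that $T_i-T_j\le w/F_i(0)$ for all $i,j$ and every pulse size $w$ that $i$ can receive. Then almost every initial state synchronises.*

*Proof.* By no lapping, two neighbours that fire together once do so forever. Call the edge between them *bound* from then on, and call the components of the graph of bound edges *clusters*. The partition into clusters only coarsens, so it is eventually constant. We must show that almost always it ends with one cluster.

Let $t_A$ be the last firing time of the cluster $A$. Initially the clusters are singletons, and we put $t_i=-g_i(x_i(0))$. This is a $C^1$ change of coordinates on the initial states.

*Step 1: firing times.* Suppose $i$ last fired at time $t$ and has since received additive pulses $w_1,\dots,w_m$ at times $u_1\le\dots\le u_m$. Without further pulses it reaches $1$ at time
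$$\Phi_i(t;u)=\sigma_m+T_i,\qquad \sigma_0=t,\qquad \sigma_l=u_l-g_i\big(f_i(u_l-\sigma_{l-1})+w_l\big).$$
For saturating pulses the same formula holds with only the last pulse retained.

We use this formula to define $\Phi_i$ for all real arguments, taking the pulses in increasing order of time. Then $\Phi_i$ is continuous and commutes with time translation. For each order of the pulses it is given by a globally defined $C^1$ function. Moreover
$$\frac{\partial\sigma_l}{\partial\sigma_{l-1}}=\frac{F_i(x)}{F_i(x+w_l)}>1,\qquad x=f_i(u_l-\sigma_{l-1}). \tag{2}$$
Hence $\partial_t\Phi_i\ge1$, with strict inequality if $m\ge1$.

*Step 2: null sets pull back to null sets.* At a firing instant, each connected component of the set of firing oscillators is a union of old clusters and becomes one new cluster. It contains an oscillator $i$ that fires spontaneously.

By no lapping, each neighbour of $i$ has fired at most once since $i$ last fired (or since time $0$). So the pulses received by $i$ arrived at the last firing times of other clusters. The vector $(t_A)$ is therefore updated by replacing the coordinates of the old clusters in this component by the single coordinate $\Phi_i$. By (2), this is a $C^1$ submersion. Distinct components are not adjacent and can be treated one after another.

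At any time, then, $(t_A)$ is obtained from the initial state by one of countably many $C^1$ submersions. Preimages of null sets under such maps are null. It remains to show that, if the final partition has $k\ge2$ clusters, then $(t_A)$ eventually lies in one of finitely many null subsets of $\mathbb R^k$.

*Step 3: the final partition.* Wait until the partition is final and every cluster has fired again. Adjacent clusters never fire together, so by no lapping they alternate strictly. Each cluster $A$ thus receives exactly one volley of pulses from each adjacent cluster between two of its own firings. Its next firing time is
$$\Psi_A=\min_{i\in\partial A}\Phi_i ,$$
where $\partial A\neq\emptyset$ is the set of its vertices with a neighbour outside $A$. Indeed, a vertex $j\in A\setminus\partial A$ would reach $1$ at time $t_A+T_j$, whereas for $i\in\partial A$ we have $\Phi_i\le t_A+T_i-w/F_i(0)\le t_A+T_j$.

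Let $U_A:\mathbb R^k\to\mathbb R^k$ replace $t_A$ by $\Psi_A$, using the coordinates of the adjacent clusters as pulse times. Order the clusters $A_1,\dots,A_k$ by their last firing times, and put $M=U_{A_k}\circ\dots\circ U_{A_1}$. By alternation, $M^m(t)$ is the vector of $m$-th subsequent firing times, and its coordinates at adjacent clusters differ by at most $\max T_i$.

Let $X$ be the set of all $t\in\mathbb R^k$ such that this last bound holds for every $m\ge0$. Then $X$ is closed and invariant under time translation, and $M(X)\subset X$. Since the graph is connected, its image $\bar X$ in $\mathbb R^k/\mathbb R(1,\dots,1)$ is compact.

By (2), on any bounded set there is $\lambda>1$ such that increasing $t_A$ by $d>0$ increases $\Psi_A$ by at least $\lambda d$. Lebesgue measure on the quotient can be computed by setting $t_B=0$ for any $B\ne A$. By Fubini's theorem, $U_A$ therefore strictly increases the measure of every compact set of positive measure. Since $M(\bar X)\subset\bar X$, the set $\bar X$ is null, and so is $X$. There are finitely many partitions and orders. ∎

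**Proof of Theorem 4.** We always have $x_i\le f_i(\tau_i)+\varepsilon_i$. So if $i$ fires at times $s<t$, then $t-s\ge\tau$. A neighbour $j$ that has not fired in $(s,t)$ has $\tau_j\ge\tau$ at time $t$. The pulse from $i$ takes it to at least $f_j(\tau)+\varepsilon_j=1$. Thus there is no lapping, and Proposition 5 applies. ∎

**Proof of Theorem 3.** Order firings by time and, within an instant, by round. Call $(i,j,s,t)$ *bad* if

- $j\sim i$, and $s<t$ are consecutive firing times of $i$;
- $f(t-s)+w_{ji}<1$;
- no firing of $j$ after time $s$ strictly precedes the firing of $i$ at $t$.

If lapping occurs, then some $i$ fires at consecutive times $s<t$ while a neighbour $j$ does not fire in $(s,t]$. Just after time $t$ we have $f(t-s)+w_{ji}\le x_j<1$, so $(i,j,s,t)$ is bad.

Now let $(i,j,s,t)$ be bad. The pulses that $i$ receives after time $s$ and before it fires at $t$ have total size at least
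$$1-f(t-s)>w_{ji}\ge\sum_{k\sim i,\ k\ne j}w_{ik}.$$
None comes from $j$. So some neighbour $k\ne j$ contributes two of them, at consecutive firing times $s',t'$ with $s<s'<t'\le t$.

The quadruple $(k,i,s',t')$ is again bad. Indeed, $f(t'-s')+w_{ik}<f(t-s)+w_{ji}<1$, and the first firing of $i$ after $s'$ comes after the firing of $k$ at $t'$. Iterating gives infinitely many firing times in $[s,t]$, which is impossible. Thus there is no lapping, and Proposition 5 applies. ∎

## 3. Weakly coupled stars

The counterexamples rest on lapping. The hub of a star hears several leaves, while each leaf hears only the hub. The hub is therefore faster and keeps overtaking the leaves.

Take identical concave oscillators and scale time so that $T=1$. Put $Z=1/f'$, a positive $C^1$ function with $Z'>0$. A pulse of size $O(\varepsilon)$, say $b\varepsilon$, moves the phase $\varphi$ to
$$g(f(\varphi)+b\varepsilon)=\varphi+b\varepsilon Z(\varphi)+O(\varepsilon^2),$$
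and it causes a firing exactly when this is at least $1$.

Consider a star with $n\ge2$ leaves. Leaf $j$ sends pulses $a_j\varepsilon$ and receives pulses $b_j\varepsilon$. Assume
$$Z(0)\sum_{k\ne j}a_k\ \ge\ b_jZ(1)\qquad\text{for all }j. \tag{3}$$
Observe the system just after each firing of the hub. Its *state* is then $\psi\in(0,1]^n$, where $1-\psi_j$ is the phase of leaf $j$. Synchrony is the state $(1,\dots,1)$.

Define a vector field on $[0,1]^n$ by
$$V_j(\psi)=\sum_ka_kZ(\psi_k)-b_jZ(1-\psi_j).$$
All its components are positive, by (3). From $\psi\in[0,1)^n$, follow $V$ until some coordinate reaches $1$, and call the path traced the *arc* of $\psi$. Let $\Omega$ be the relatively open set of those $\psi$ for which exactly one coordinate equals $1$ at the end of the arc. For $\psi\in\Omega$, let $P(\psi)$ be the endpoint with that coordinate replaced by $0$. Then $P$ is a continuous map from $\Omega$ to
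$$\Sigma=\{\psi\in[0,1)^n:\min_j\psi_j=0\}.$$

**Lemma 6.** *Let $\mathcal K\subset\Omega$ be compact. For small $\varepsilon$, the network started in a state $\psi\in\mathcal K\cap(0,1)^n$ later reaches a state in $(0,1)^n$ within $O(\varepsilon)$ of $P(\psi)$. All intermediate states lie within $O(\varepsilon)$ of the arc of $\psi$. The estimates are uniform on $\mathcal K$.*

*Proof.* Consider one cycle of the hub, from time $0$ to its next firing at time $L\le1$. Before $L$ the leaves receive no pulses, so leaf $j$ fires at time $\psi_j$ if $\psi_j\le L$. Each leaf fires at most once, so $L=1-O(\varepsilon)$.

Call the cycle *regular* if $\psi_j<L$ for all $j$. The hub then receives all $n$ pulses and fires spontaneously, so
$$1-L=\varepsilon\sum_ka_kZ(\psi_k)+O(\varepsilon^2).$$
Its pulse finds leaf $j$ at phase $L-\psi_j$. The new state is therefore
$$\psi+\varepsilon V(\psi)+O(\varepsilon^2).$$
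These coordinates are positive, so the pulse makes no leaf fire.

Regular cycles are thus Euler steps for $V$. Since $V_j>0$, a first irregular cycle occurs after $O(1/\varepsilon)$ steps. Until then, by Gronwall's inequality, the states follow the arc to within $O(\varepsilon)$. The irregular cycle starts with $\max_j\psi_j\ge L=1-O(\varepsilon)$, hence within $O(\varepsilon)$ of the endpoint $\psi^*$ of the arc.

Let $\psi_j^*=1$. The other coordinates of $\psi^*$ lie in a fixed compact subset of $(0,1)$. In this cycle and the next, the other leaves therefore fire before the hub, and their coordinates change by $O(\varepsilon)$. By (3) and the strict monotonicity of $Z$, there is $\delta>0$, independent of $\varepsilon$, such that in both cycles
$$1-L\ \ge\ \varepsilon\sum_{k\ne j}a_kZ(\psi^*_k)-O(\varepsilon^2)\ \ge\ \varepsilon\big(b_jZ(1)+\delta\big). \tag{4}$$

If $\psi_j=L$, leaf $j$ fires with the hub and its new coordinate is $1$. If $\psi_j>L$, its new coordinate is
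$$\psi_j-L-\varepsilon b_jZ(1)+O(\varepsilon^2)$$
when this quantity is positive, and $1$ otherwise. By (4), the quantity is positive when $\psi_j=1$. So after one or two cycles we have $0<\psi_j\le O(\varepsilon)$, as required. ∎

The proof also works under the alternative convention that an oscillator brought to threshold by a pulse sends no pulse of its own. Theorem 1 therefore holds under either convention.

A *trap* is a compact set $\mathcal T\subset\Sigma\cap\Omega$ that $P$ maps into its interior relative to $\Sigma$.

**Corollary 7.** *Let $\mathcal T$ be a trap, and let $\mathcal K\subset\Omega$ be compact with $P(\mathcal K)\subset\mathcal T$. For all small $\varepsilon$, no state in $\mathcal K\cap(0,1)^n$ synchronises.*

*Proof.* By continuity, $P$ maps some compact neighbourhood of $\mathcal T$ in $\Omega$ into $\mathcal T$. Add this neighbourhood to $\mathcal K$. For small $\varepsilon$, Lemma 6 then returns the network to $\mathcal K\cap(0,1)^n$ and can be applied indefinitely. All states stay within $O(\varepsilon)$ of the arcs of $\mathcal K$. These form a compact set that does not contain $(1,\dots,1)$. ∎

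## 4. Proof of Theorem 1

### 4.1 The return map

For Peskin's oscillator, $Z(\varphi)=Z(0)R^{\varphi}$. We have $a_j=1$ and $b_j=\beta$. Put $\rho=\beta R$. Condition (3) becomes $\rho\le n-1$, which holds in case (a) and for large $n$. In the coordinates $y_j=R^{\psi_j}\in[1,R]$, after a constant change of time, the flow of $V$ is
$$\dot y_j=Sy_j-\rho,\qquad S=\sum_ky_k. \tag{5}$$

This flow preserves the order of the coordinates. After sorting them, $P$ becomes a continuous map, still called $P$, of the closed simplex
$$\Delta=\{1=y_1\le y_2\le\dots\le y_n\le R\}.$$
One *step* of $P$ follows (5) until $y_n=R$, and then replaces $(y_1,\dots,y_{n-1},R)$ by $(1,y_1,\dots,y_{n-1})$. The step is *trivial* if $y_n=R$ from the start. The map $P$ is injective, because a step can be undone by flowing backwards until $y_1=1$.

During a step, all coordinates undergo the same affine map
$$y\mapsto c+\alpha(y-c).$$
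Indeed, if the step lasts a time $t_*$ and $\alpha(t)=\exp\int_0^tS$, then solving (5) gives
$$\alpha=\alpha(t_*),\qquad \frac{\rho}{c}=\frac{\int_0^{t_*}S(t)\,\alpha(t)^{-1}dt}{\int_0^{t_*}\alpha(t)^{-1}dt}. \tag{6}$$
For a trivial step put $\alpha=1$ and $c=\rho/S$. Then $\alpha$ and $c$ are continuous on $\Delta$. Since $\rho/c$ is a mean value of $S$, we have $\rho/(nR)\le c\le\rho/n<1$.

Let $S_0$ and $S_1$ be the values of $S$ at the beginning and end of the flow. Since $\dot S=S^2-n\rho>0$,
$$S_1^2-n\rho=\alpha^2(S_0^2-n\rho),\qquad S_1-nc=\alpha(S_0-nc). \tag{7}$$
For any $\zeta<1$,
$$\frac{S^2-n\rho}{(S-n\zeta)^2}=1+n\left[\frac{2\zeta}{S-n\zeta}-\frac{\rho-n\zeta^2}{(S-n\zeta)^2}\right]. \tag{8}$$
By (7), for $\zeta=c$ this takes the same value at $S_0$ and $S_1$. Subtracting the two values gives
$$2c=(\rho-nc^2)\left(\frac1{S_0-nc}+\frac1{S_1-nc}\right). \tag{9}$$
Identity (9) also holds for trivial steps, by direct substitution.

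### 4.2 A criterion for repulsion of the leaves

Define the gaps $d_j=y_{j+1}-y_j$ for $1\le j\le n$, where $y_{n+1}=R$. Their product $\Pi$ vanishes exactly on $\partial\Delta$. We have $d_n=(R-c)(1-1/\alpha)$, and after one step the gaps are
$$(\alpha-1)(1-c),\ \alpha d_1,\ \dots,\ \alpha d_{n-1}.$$
Hence
$$\Pi\circ P=e^{E}\,\Pi,\qquad E=n\log\alpha-\ell(c),\qquad \ell(c)=\log\frac{R-c}{1-c}.$$
A zero gap moves one place cyclically at each step. So on $\partial\Delta$, at least one of any $n$ consecutive steps is trivial.

**Proposition 8.** *In cases (a) and (b) there is $m$ such that $\sum_{k<m}E\circ P^k>0$ on $\partial\Delta$.*

*Proof of Theorem 1, given Proposition 8.* The function $\tilde\Pi=\prod_{k<m}\Pi\circ P^k$ is continuous and vanishes exactly on $\partial\Delta$. It satisfies
$$\tilde\Pi\circ P=\exp\Big(\sum_{k<m}E\circ P^k\Big)\,\tilde\Pi .$$
The exponential factor exceeds $1$ on an open neighbourhood of $\partial\Delta$. Outside that neighbourhood, $\tilde\Pi\circ P$ has a positive minimum. So for every small $\eta>0$, $P$ maps $\{\tilde\Pi\ge\eta\}$ into $\{\tilde\Pi>\eta\}$. Taking all orderings of the leaves gives a trap $\mathcal T_\eta$.

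Let $D\subset\Omega$ be the set of points with distinct coordinates. For every compact $\mathcal K\subset D$ there is such an $\eta$ with $P(\mathcal K)\subset\mathcal T_\eta$.

Now take a compact set of initial states with distinct coordinates. Let $\varphi_0$ be the initial phase of the hub and $\varphi_j$ that of leaf $j$. The hub first fires at time $1-\varphi_0+O(\varepsilon)$, and the state is then
$$\psi_j=(\varphi_0-\varphi_j\bmod1)+O(\varepsilon).$$
For small $\varepsilon$ this lies in a fixed compact subset of $D\cap(0,1)^n$, so Corollary 7 applies. The coordinates are distinct modulo $1$ along all the arcs involved, so by compactness the leaves stay uniformly separated. Finally, such compact sets of initial states can have measure arbitrarily close to $1$. ∎

### 4.3 Proof of Proposition 8 for three leaves

Here $\Delta$ is a triangle, and $P$ permutes its edges cyclically:
$$(1,1,u)\mapsto(1,v,v)\mapsto(1,u',R)\mapsto(1,1,u').$$
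The map $P^3$ is injective and fixes the vertices, so it is an increasing homeomorphism of each edge. Every $P$-invariant probability measure on $\partial\Delta$ is therefore carried by the fixed points of $P^3$.

If the proposition failed, a limit of empirical measures would give such an invariant measure with $\int E\le0$. It thus suffices to show that
$$E_3:=E+E\circ P+E\circ P^2>0$$
at every fixed point of $P^3$ on $\partial\Delta$.

*The vertices.* Their orbit is $(1,1,1)\mapsto(1,R,R)\mapsto(1,1,R)\mapsto(1,1,1)$. The first step sends $1$ to $R$, so $\ell(c)=\log\alpha$. By (7),
$$e^E=\alpha^2=\frac{R(3R-\beta)}{3-\beta R}.$$
The other two steps are trivial. For them $e^E=(S-\beta R)/(R(S-\beta))$, with $S=1+2R$ and $S=2+R$. Hence
$$e^{E_3}=\frac{(3R-\beta)(1+2R-\beta R)(2+R-\beta R)}{R(3-\beta R)(1+2R-\beta)(2+R-\beta)} .$$
The denominator is positive. The numerator minus the denominator equals
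$$2\beta(R+1)(R-1)^3>0.$$

*The other fixed points.* Suppose $u'=u$ and $1<u,v<R$. The affine map $\Lambda_1$ of the first step sends $1\mapsto v$ and $u\mapsto R$. The affine map $\Lambda_2$ of the second sends $1\mapsto u$ and $v\mapsto R$.

The maps $\Lambda_1\Lambda_2$ and $\Lambda_2\Lambda_1$ have the same slope, and both send $1$ to $R$. So $\Lambda_1$ and $\Lambda_2$ commute, and therefore have the same fixed point $c$. Their slopes satisfy $\log(\alpha_1\alpha_2)=\ell(c)$. The third step is trivial, with $c_3=\rho/(1+u+R)$. Thus
$$E_3=3\ell(c)-2\ell(c)-\ell(c_3)=\ell(c)-\ell(c_3).$$
Since $\ell$ is increasing, we must show that $c>c_3$.

The function $\chi(S)=1/(S-3c)$ is convex and decreasing. Applying (9) to the first two steps gives
$$\chi(2v+1)-\chi(2v+R)=\chi(u+2)-\chi(u+2R).$$
If $2v+1\ge u+2$, convexity bounds the left side by $\chi(u+2)-\chi(u+1+R)$, which is strictly smaller than the right side. So $2v+1<u+2$. Throughout the first step we then have $S\le2v+R<1+u+R$, and (6) gives $c>c_3$. ∎

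### 4.4 Proof of Proposition 8 for many leaves

Fix $R$ and $\rho$, and put $h=1/n$. Take an orbit $y^0,\dots,y^m$ of $P$. Write the coordinate sum of $y^k$ as $n\kappa_k+1$, so that $\kappa_k\in[\frac12,R]$. Step $k$, from $y^k$ to $y^{k+1}$, has parameters $\alpha_k,c_k$ and
$$S_0/n=\kappa_k+h,\qquad S_1/n=\kappa_{k+1}+hR .$$
We shall prove that for large $n$ there is $\theta_n>0$ with
$$\sum_{k<m}E(y^k)\ \ge\ \theta_n\sum_{k<m}(\kappa_{k+1}-\kappa_k)^2-O_n(1), \tag{10}$$
where $O_n(1)$ is bounded independently of $m$ and of the orbit. This suffices: on $\partial\Delta$ one step in every $n$ is trivial, and a trivial step has $\kappa_k-\kappa_{k+1}=h(R-1)$.

Below, "smooth" means jointly smooth in $h$ near $0$ and in the other variables, which range over fixed compact sets. Constants in $O(\cdot)$ without a subscript do not depend on $n$.

*Step 1: an auxiliary orbit.* Choose $\zeta_m\in[\rho/(nR),\rho/n]$, and define $\zeta_k$ backwards by
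$$\zeta_{k+1}-c_k=\alpha_k(\zeta_k-c_k).$$
Each $\zeta_k$ is a convex combination of $c_k$ and $\zeta_{k+1}$, so it lies in the same interval. The bounded quantity $\sum_j\log(y_j^k-\zeta_k)$ changes in step $k$ by $n\log\alpha_k-\ell(\zeta_{k+1})$. Hence
$$\sum_{k<m}E(y^k)=\sum_{k<m}\big[\ell(\zeta_{k+1})-\ell(c_k)\big]+O_n(1). \tag{11}$$

Put $z_k=n\zeta_k$ and define the smooth functions
$$\ell_h(z)=\frac{R}{R-1}\cdot\frac{\ell(hz)-\log R}{h},\qquad I_h(s,z)=\frac{2z}{s-hz}-\frac{\rho-hz^2}{(s-hz)^2}.$$
Note that $\ell_0(z)=z$. Write $I^+(\kappa,z)=I_h(\kappa+h,z)$ and $I^-(\kappa,z)=I_h(\kappa+hR,z)$.

The quantity (8) equals $1+hI_h(S/n,n\zeta)$. Since $S_1-n\zeta_{k+1}=\alpha_k(S_0-n\zeta_k)$, equation (7) gives
$$I^+(\kappa_k,z_k)=I^-(\kappa_{k+1},z_{k+1}). \tag{12}$$

By (9), $nc_k=\Gamma_h(\kappa_k+h,\kappa_{k+1}+hR)$, where $z=\Gamma_h(s,s')$ solves
$$2z=(\rho-hz^2)\Big(\frac1{s-hz}+\frac1{s'-hz}\Big).$$
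For small $h$ the solution is unique in $[0,3\rho]$ and smooth, by the implicit function theorem. At $h=0$ it is $\Gamma_0(s,s')=\frac\rho2(1/s+1/s')$.

Put $\hat z(\kappa)=\Gamma_h(\kappa+h,\kappa+hR)$. The subtraction that gave (9) shows that
$$I^+(\kappa,\hat z(\kappa))=I^-(\kappa,\hat z(\kappa))=:\pi_h(\kappa).$$
At $h=0$ we have $\hat z=\rho/\kappa$ and $\pi_0=\rho/\kappa^2$. In particular $|\pi_h'|$ is bounded below for small $h$. With $e_k=z_k-\hat z(\kappa_k)$, equation (12) therefore gives
$$|\kappa_{k+1}-\kappa_k|=O(|e_k|+|e_{k+1}|). \tag{13}$$

*Step 2: the terms $\ell(c_k)$.* Let $G(\kappa,\kappa')=\ell_h\big(\Gamma_h(\kappa+h,\kappa'+hR)\big)$. Its mixed second derivative vanishes at $h=0$, so it is $O(h)$. If $B$ is a primitive of $\kappa\mapsto\partial_1G(\kappa,\kappa)$, then
$$G(\kappa,\kappa')=G(\kappa',\kappa')+B(\kappa)-B(\kappa')+O(h)(\kappa-\kappa')^2 .$$
Summing along the orbit,
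$$\sum_{k<m}\ell_h(nc_k)=\sum_{k=1}^m\ell_h(\hat z(\kappa_k))+O(h)\sum_{k<m}(\kappa_{k+1}-\kappa_k)^2+O(1). \tag{14}$$

*Step 3: the terms $\ell(\zeta_k)$.* The function $J_h=(I^+-I^-)/h$ is smooth and vanishes at $z=\hat z(\kappa)$. At $h=0$,
$$J_0(\kappa,z)=\frac{2(R-1)}{\kappa^2}\Big(z-\frac\rho\kappa\Big).$$
Define $\omega_h$ on a neighbourhood of $\pi_0([\frac12,R])$ by
$$\omega_h(\pi_h(\kappa))=\frac{\ell_h'(\hat z(\kappa))}{\partial_zJ_h(\kappa,\hat z(\kappa))}.$$
There $\omega_0(p)=\rho/(2(R-1)p)$ is positive, with negative derivative. Using a cutoff, extend $\omega_h$ smoothly to $\mathbb R$ so that $\omega_0'<0$ everywhere. Put
$$\mathcal D_h(\kappa,z)=\ell_h(z)-\ell_h(\hat z(\kappa))-\frac1h\int_{I^-(\kappa,z)}^{I^+(\kappa,z)}\omega_h(p)\,dp .$$

This function is smooth. By the choice of $\omega_h$, both $\mathcal D_h$ and $\partial_z\mathcal D_h$ vanish at $z=\hat z(\kappa)$. Writing $e=z-\hat z(\kappa)$, the quotient $\mathcal D_h/e^2$ therefore extends continuously in $(h,\kappa,z)$. At $h=0$,
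$$\mathcal D_0=e\left(1-\frac{\omega_0(\pi_0+2e/\kappa)}{\omega_0(\pi_0)}\right).$$
So $\mathcal D_0/e^2>0$ everywhere, including at $e=0$. By compactness there is $\theta>0$, independent of $h$, such that $\mathcal D_h\ge\theta e^2$ for all small $h$.

Sum this inequality along the orbit. The integrals telescope by (12), so
$$\sum_{k=1}^m\ell_h(z_k)\ \ge\ \sum_{k=1}^m\ell_h(\hat z(\kappa_k))+\theta\sum_{k=1}^me_k^2-O_n(1). \tag{15}$$

Subtract (14) from (15) and use (13). For some $\theta'>0$ independent of $n$,
$$\sum_{k<m}\big[\ell_h(z_{k+1})-\ell_h(nc_k)\big]\ \ge\ \big(\theta'-O(h)\big)\sum_{k<m}(\kappa_{k+1}-\kappa_k)^2-O_n(1).$$
For large $n$ the coefficient is positive. Together with (11), this proves (10). ∎

## 5. Proof of Theorem 2

We find a trap for a weighted star with two leaves, and then realise this star inside an unweighted regular graph.

*Step 1: a return map that is not the identity.* Choose integers $a_1\ne a_2$, both larger than $2Z(1)/Z(0)$, and put $b_1=b_2=1$. The diagonal of the square is invariant under $V$. Hence
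$$P(0,u)=(p(u),0),\qquad P(v,0)=(0,q(v)),$$
where $p$ and $q$ are decreasing homeomorphisms of $(0,1)$. Put $Q=q\circ p$.

Along a trajectory, $\frac d{dt}(\psi_2-\psi_1)=Z(1-\psi_1)-Z(1-\psi_2)$. So an arc that crosses the square close to the diagonal, on either side, multiplies $\psi_2-\psi_1$ by $\lambda+o(1)$. Here $\lambda=\exp\int Z'(1-\psi_1(t))\,dt$, the integral being taken along the diagonal.

Put $r(S)=(S-Z(1))/(S-Z(0))$. At the corner $(1,0)$ we have $V_2/V_1=r(a_1Z(1)+a_2Z(0))$. At the corner $(0,1)$ we have $V_1/V_2=r(a_1Z(0)+a_2Z(1))$. Therefore
$$\lim_{u\to0}\frac{Q(u)}u=\lambda\,r\big(a_1Z(1)+a_2Z(0)\big),\qquad \lim_{u\to1}\frac{1-Q(u)}{1-u}=\lambda\,r\big(a_1Z(0)+a_2Z(1)\big).$$
These limits differ, because $r$ is strictly increasing and $a_1\neq a_2$. So $Q$ is not the identity.

If $Q(u)<u$, then $v=p(u)$ satisfies $p(q(v))>v$. After exchanging the two leaves if necessary, we may thus assume that $Q(u_0)>u_0$ for some $u_0$.

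*Step 2: a trap.* Increase $b_2$ to a rational number slightly larger than $1$. Condition (3) persists. By continuity, the arc of $(0,u_0)$ still ends on the top edge of the square, and $Q(u_0)>u_0$ still holds. Arcs do not cross, so $p$ is still defined and decreasing on $[u_0,1)$.

Now $V_2<V_1$ on the diagonal. For every $v\in[0,1)$, the arc of $(v,0)$ therefore lies strictly below the diagonal at positive times. So $q$ is defined and decreasing on $[0,1)$, and $q(0)<1$.

Choose $u_1\in(q(0),1)$. Then $Q([u_0,u_1])\subset(u_0,u_1)$. Choose a compact interval $Y\subset(0,1)$ that contains $p([u_0,u_1])$ in its interior and satisfies $q(Y)\subset(u_0,u_1)$. Then
$$\mathcal T=(\{0\}\times[u_0,u_1])\cup(Y\times\{0\})$$
is a trap. Let $\mathcal K$ be a compact neighbourhood of $\mathcal T$ in $\Omega$ with $P(\mathcal K)\subset\mathcal T$.

Multiplying $a_1,a_2,b_1,b_2$ by a common factor does not change $P$. We may therefore assume that all four are even integers.

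*Step 3: the graph.* Put $d=a_1+a_2+b_1+b_2$ and choose an integer $m>d$. Take three disjoint vertex sets, called *parts*, of sizes
$$|H|=mb_1b_2,\qquad |B_1|=ma_1b_2,\qquad |B_2|=ma_2b_1.$$
For $j=1,2$, join $H$ to $B_j$ by disjoint copies of the complete bipartite graph $K_{b_j,a_j}$. Each vertex of $H$ then has $a_j$ neighbours in $B_j$, and each vertex of $B_j$ has $b_j$ neighbours in $H$. Inside $H$, $B_1$ and $B_2$, put powers of cycles of degrees $d-a_1-a_2$, $d-b_1$ and $d-b_2$ respectively. The resulting graph is $d$-regular and connected, and each part is connected.

In the Mirollo–Strogatz model on this graph, a state that is constant on each part remains so. It evolves exactly as the weighted star does, because pulses within a part are erased by the reset.

*Step 4: an open set.* Fix $\psi\in(0,1)^2$ in the interior of $\mathcal K$, with $\psi_1\ne\psi_2$. Let $x^*$ equal $0$ on $H$ and $f(1-\psi_j)$ on $B_j$. For small $\varepsilon$, the three parts first fire at the well separated times $\psi_1$, $\psi_2$ and $1-O(\varepsilon)$.

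Fix such an $\varepsilon$, and take any initial state sufficiently close to $x^*$. When the first vertex of a part reaches $1$, all other vertices of that part are within $\varepsilon$ of $1$, since they started close together and have received the same pulses. The part is connected, so all of it fires. The other two parts are far from threshold and do not fire.

After the first firing of $H$, the state is therefore exactly constant on each part. As a state of the star it equals $\psi+O(\varepsilon)$, which lies in $\mathcal K\cap(0,1)^2$. By Corollary 7 it never synchronises. ∎

## 6. What remains open

These results refute the conjecture and determine the largest degree bound under which it holds. They do not classify all graphs on which the additive model synchronises. In particular, full lattices of dimension at least two remain undecided for additive pulses, although Theorem 4 covers them for saturating pulses. The proofs of Theorems 1 and 2 give no explicit bound on $\varepsilon$ or on $n_0$.
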